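# Product-form bounds for all weakly reversible stochastic reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Craciun and Kurtz proved that complex balanced stochastic mass-action systems have product-form Poisson stationary distributions. We show that their formula controls the stationary distribution of every weakly reversible system. In particular $\pi(x)\le M b^{|x|}/x!$, for any deficiency and any rate constants. This replaces the factor $e^{o(|x|\log|x|)}$ in the best known bound by the optimal $e^{O(|x|)}$. We also show that each factorial moment lies within a constant factor of its product-form value, uniformly in the communicating class and the volume. Finally, we prove a stochastic permanence theorem with exponential bounds.

## 1. Introduction

### 1.1 Setting

Let $\mathbb N=\{0,1,\dots\}$. For vectors, write $|x|=\sum_i|x_i|$, $\|x\|=\max_i|x_i|$, $c^x=\prod_i c_i^{x_i}$ and $x!=\prod_i x_i!$. Vector inequalities are coordinatewise. Put $(x)_y=x!/(x-y)!$ if $x\ge y$, and $(x)_y=0$ otherwise.

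A *reaction network* is a finite directed graph without loops whose vertices, the *complexes*, lie in $\mathbb N^d$. Its edges $r:y\to y'$ are the *reactions*. It is *weakly reversible* if each connected component, or *linkage class*, is strongly connected.

The associated Markov chain on $\mathbb N^d$ jumps from $x$ to $x-y+y'$ at rate $\lambda_r(x)$, which is positive exactly when $x\ge y$. Mass-action kinetics means $\lambda_r(x)=\kappa_r(x)_y$ for constants $\kappa_r>0$. Every step has the form $z+y\to z+y'$ with $z\in\mathbb N^d$. In a weakly reversible network it can be undone by steps with the same $z$, so all communicating classes are closed.

Rate constants $\kappa^0_r>0$ are *complex balanced* at $c\in(0,\infty)^d$ if the numbers $\kappa^0_rc^y$ form a circulation on the graph: inflow equals outflow at each complex. Every weakly reversible network carries a positive circulation. We fix one and call it $\kappa^1$.

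### 1.2 Previous results

The main theorem of Anderson, Craciun and Kurtz [1] says that a complex balanced mass-action system has, on each class $\Gamma$, the stationary distribution
$$
\mu(x)=\frac{c^x/x!}{\sum_{u\in\Gamma}c^u/u!},\qquad x\in\Gamma. \tag{1}
$$
This covers all weakly reversible networks of deficiency zero. Such systems are non-explosive [2]. Cappelletti and Wiuf [3] proved a converse, so the exact formula is essentially confined to complex balanced systems.

Anderson and Kim [4] conjectured that weak reversibility alone implies positive recurrence. Partial results include [5] and [6]; the latter also describes stationary tails when the stoichiometric subspace has dimension one. In November 2026 the conjecture was proved by Cappelletti and Cuniberti [7] and by Peng, Deng, Zou and Li [8]. The theorem of [7] allows state-dependent rate coefficients bounded above and away from zero.

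The best general estimate of the stationary distribution $\pi$ that I know is [8, Theorem 1.2]. For mass-action kinetics and every $\delta>0$,
$$
x!\,\pi(x)\le C_\delta\exp\bigl(\delta\|x\|\log(2+\|x\|)\bigr), \tag{2}
$$
where $C_\delta$ depends on $\delta$, the network, the rate constants and the class.

### 1.3 Results

We consider arbitrary state-dependent rates within a factor $K$ of complex balanced ones:
$$
K^{-1}\kappa_r^0\cdot(x)_y\le\lambda_r(x)\le K\kappa_r^0\cdot(x)_y. \tag{3}
$$
Every weakly reversible mass-action system satisfies (3) for some $K$, with $\kappa^0=\kappa^1$ and $c=\mathbf 1$. So do the systems of [7].

**Theorem 1.** *Fix a weakly reversible network and $K\ge1$. There are constants $C$ and $C_a$ ($a\in\mathbb N^d$), depending only on the network, $K$ and the subscript, with the following property.*

*Let $\kappa^0$ be complex balanced at $c$, let the rates satisfy (3), and let $\Gamma$ be any class. Then the chain is non-explosive and positive recurrent on $\Gamma$. Its stationary distribution $\pi$ and the product-form distribution $\mu$ in (1) satisfy the following.*

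**(a)** *For all $x,x'\in\Gamma$,*
$$\pi(x)\le C^{|x-x'|}\,\frac{\mu(x)}{\mu(x')}.$$

**(b)** *For each species $i$, with $m_i=1+\mathbb E_\mu X_i$,*
$$\mathbb E_\pi e^{X_i}\le e^{Cm_i},\qquad \mathbb E_\pi e^{-X_i}\le Ce^{-m_i/C}.$$

**(c)** *For every $a\in\mathbb N^d$,*
$$C_a^{-1}\mu(X\ge a)\le\pi(X\ge a)\le C_a\,\mu(X\ge a),$$
$$C_a^{-1}\mathbb E_\mu(X)_a\le\mathbb E_\pi(X)_a\le C_a\,\mathbb E_\mu(X)_a.$$

The constants do not depend on $\Gamma$, $c$ or $\kappa^0$. Thus the theorem of [1] is stable under bounded multiplicative perturbations of the rates, however widely the abundances and time scales are separated.

**Corollary 2 (Poisson domination).** *For every weakly reversible mass-action system there is $b>0$ such that, for every class $\Gamma$ and every $o\in\Gamma$,*
$$\pi(x)\le b^{|o|}\,o!\,\prod_{i=1}^d\frac{b^{x_i}}{x_i!},\qquad x\in\Gamma.$$
*The same holds for state-dependent rate coefficients bounded above and away from zero.*

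This improves (2). The exponential order is optimal, since $x!\,\mu(x)$ is proportional to $c^x$ in (1).

The next result concerns the classical scaling of [1, §4.1], with rates $\kappa_rV^{1-|y|}(x)_y$ in volume $V$.

**Corollary 3 (stochastic permanence).** *Fix a weakly reversible network, rate constants $\kappa_r>0$ and $A\ge1$. There is $C$ such that, for every $V\ge1$ and every class meeting $[V/A,AV]^d$, the stationary distribution satisfies*
$$\pi^V(X_i\le V/C)\le Ce^{-V/C},\qquad \pi^V(X_i\ge tV)\le e^{-(t-C)V}\quad(t>0)$$
*for all $i$.*

So the stationary concentrations $X/V$ are exponentially tight. They lie in a fixed compact subset of the open orthant except with exponentially small probability.

Positive recurrence is due to [7, 8]; our proof does not use their theorems. To my knowledge, (a), (b), (c) and both corollaries are new. The main theorems of [7, 8] give neither lower bounds nor uniformity in the class or volume. Because of this uniformity, Theorem 1 has content even when all classes are finite.

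### 1.4 Method and credit

We approximate $-\log\mu$ by a maximum of affine functions $\ell$ (Section 3) and choose the one that maximizes $\mathbb E_\pi e^{\ell}$. Maximality forces the tilted measure $\pi e^\ell$ to concentrate. A flux argument then shows that half its mass lies on the minimizers of $\ell$ (Section 4). This gives (a) and (b). A second flux argument gives (c).

The use of finitely many affine functions whose active slopes follow $\log x$ comes from OpenAI's work on deterministic persistence [9]; see also [10]. It was adapted to Markov chains in [7, 8]. From [7, 8] I also take the bookkeeping by unused molecules $z$, the use of Dickson's lemma on translated paths, and the idea of a level preserved by fast steps.

Two ingredients are new. Our slopes have bounded error at all scales at once, with a prescribed sign pattern. We also rank steps by their stationary flux instead of their rates.

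## 2. Preliminaries

*Dickson's lemma* states that every subset of $\mathbb N^d$ has finitely many minimal elements. Equivalently, every infinite sequence in $\mathbb N^d$ has terms $z_i\le z_j$ with $i<j$.

A path of the chain remains a path when translated by a vector in $\mathbb N^d$. We also use the elementary bound
$$
\Bigl(\prod_i(y_i+1)^{-y_i}\Bigr)(x+\mathbf 1)^y\le(x)_y\le(x+\mathbf 1)^y\qquad(x\ge y). \tag{4}
$$

For a fixed weakly reversible network and $K$, a *normalized system* consists of a vector $c\in(0,\infty)^d$, a **finite** class $\Gamma$, and rates satisfying
$$
K^{-1}c^{-y}(x)_y\le\lambda_r(x)\le Kc^{-y}(x)_y\qquad(x\in\Gamma). \tag{5}
$$
We write $\pi$ for its stationary distribution and define $\mu$ by (1).

We always enlarge $K$ so that $K^{-1}\le\kappa^1_r\le K$. The constants $\kappa^1_rc^{-y}$ are complex balanced at $c$. Hence, by [1], $\mu$ is itself the stationary distribution of a normalized system with the same $c$ and $\Gamma$.

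Sections 3–6 prove (a), (b) and (c) for normalized systems. Section 7 deduces the general case.

## 3. A convex function with aligned slopes

Call a pair $(p,q)\in\mathbb R^k\times\mathbb R^k$ *$(N,\tau)$-aligned* if, for each $v\in\mathbb Z^k$ with $|v|\le N$, the numbers $v\cdot p$ and $v\cdot q$ are both zero, both at least $N\tau$, or both at most $-N\tau$.

**Proposition 4.** *For all integers $d,N\ge1$ there is $B$ with the following property. Let $c\in(0,\infty)^d$, $L>0$ and $D=\{x\in[0,\infty)^d:|x|\le L\}$. There is a finite nonempty family $\mathcal F$ of affine functions, with maximum $\psi$, such that each $\ell\in\mathcal F$, with gradient $p$, admits $q\in\mathbb R^d$ and $\tau\ge N$ satisfying:*

*(i) The pair $(p,q)$ is $(N,\tau)$-aligned, $\|q\|\le\tau^2$, and $\tau+\|q\|\le B$.*

*(ii) With $\xi_i=c_ie^{p_i+q_i}$ and $\Delta=\psi-\ell$,*
$$e^{-\tau}\xi_i-\Delta(x)\le x_i+1\le e^\tau\xi_i+\Delta(x)\qquad(x\in D,\ 1\le i\le d).$$

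We construct the slopes one coordinate at a time, using the following lemma. In this section, superscripts on $\alpha,\beta,\tau,t,b$ are indices.

**Lemma 5.** *Let $k\ge0$, let $N\ge1$ be an integer, and let $\tau\ge1$. Suppose $(p,q)\in\mathbb R^k\times\mathbb R^k$ is $(120N^4,\tau)$-aligned and $\|q\|\le\tau^2$.*

*Then there is a sequence of* rungs *$(\alpha^j,\beta^j)\in\mathbb R^2$, $j\in\mathbb Z$, with* tolerances *$\tau^j$,* heights *$t^j=\alpha^j+\beta^j$ and* breakpoints *$b^j\in[t^j,t^{j-1}]$, such that:*

1. *The pair $((p,\alpha^j),(q,\beta^j))$ is $(N,\tau^j)$-aligned. Also $10\tau\le\tau^j\le20N\tau$ and $|\beta^j|\le N\|q\|+10N\tau$.*
2. *We have $t^{j-1}-t^j\ge5\tau$ and $4\le\alpha^{j-1}-\alpha^j\le20N\tau$.*
3. *We have $[b^{j+1},b^j]\subset[t^j-\tau^j,t^j+\tau^j]$.*
4. *Each $(p_i,q_i)$ is a rung. If its index is $j$, then $b^{j+1}=t^{j+1}=t^j-20N\tau$.*

*Proof.* Call the following points of $\mathbb R^2$ *walls*:
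$$\frac1m(v\cdot p,v\cdot q),\qquad v\in\mathbb Z^k,\quad |v|\le N,\quad m\in\{1,\dots,N\}.$$
They include $(0,0)$ and every $(p_i,q_i)$. Their second coordinates have absolute value at most $N\|q\|$.

The difference of two walls is $(u\cdot p,u\cdot q)/(mm')$ with $|u|\le2N^2$. So distinct walls differ by at least $120N^2\tau$ in both coordinates, with the same sign. In particular the walls are totally ordered.

Put $h=10N\tau$. Between consecutive walls $\omega<\omega'$, draw the segment from $\omega+(h,h)$ to $\omega'-(h,h)$. Its horizontal extent is at least $100N\tau$. Its vertical extent is positive and at most $2N\tau^2$, so its slope is at most $\tau/50$. Divide it into equal pieces along which the sum of the coordinates increases by between $5\tau$ and $10\tau$. Each piece has horizontal extent at least $5\tau/(1+\tau/50)>4$.

The division points, including the endpoints, are the *ordinary* rungs. Add further ordinary rungs, spaced $10\tau$ apart, on the horizontal half-lines going right from $\omega_{\max}+(h,h)$ and left from $\omega_{\min}-(h,h)$. Give ordinary rungs tolerance $10\tau$. The walls are also rungs, with tolerance $20N\tau$.

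Index all rungs by decreasing height. Of two consecutive rungs at least one is ordinary; take the height of such a rung as their breakpoint. Statements 2–4 and the bounds in 1 follow from the construction.

To check alignment, take an integer vector $(v,m)$ with $|v|+|m|\le N$. If $m=0$, use the hypothesis. Otherwise
$$(v\cdot p+m\alpha^j,\ v\cdot q+m\beta^j)=m\bigl((\alpha^j,\beta^j)-\omega\bigr)$$
for some wall $\omega$. The difference in parentheses is either zero or has two coordinates of the same sign and of size at least $N\tau^j$. ∎

By statements 2 and 3, the heights are unbounded in both directions, and every real number is within $\tau^j$ of some $t^j$.

*Proof of Proposition 4.*

**Constants.** Put $N_{2d+1}=3N$, $N_{s-1}=120N_s^4$, and $A=\prod_{s=1}^{2d+1}20N_s$. Start with the empty pair and tolerance $2A$. We extend it $2d+1$ times, using Lemma 5 with $N_s$ at the $s$-th extension.

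Each extension multiplies the tolerance by at least $10$, and multiplies $\max(\tau,\|q\|)$ by at most $20N_s$. Thus throughout the construction
$$2A\le\tau\le2A^2,\qquad\|q\|\le2A^2\le\tau^2,$$
and the lemma remains applicable.

**The root.** For $i=1,\dots,d$, choose at the $i$-th extension a rung $(\bar p_i,\bar q_i)$ whose height is within its tolerance of $-\log c_i$. At the next extension choose a rung $(\alpha_0,\beta_0)$ of height $t_0\ge\log(L+d)$, and call its tolerance $\tau_0$. The resulting pair is the root of a tree of depth $d$.

**The tree.** Put $S_k=\sum_{i\ge k}(x_i+1)$, with $S_{d+1}=0$. Consider a node at depth $k-1$ whose last rung is $(\alpha_{k-1},\beta_{k-1})$, with height $t_{k-1}$ and tolerance $\tau_{k-1}$. Apply Lemma 5 and, using statement 4, give this rung the index $0$.

The children of the node are its extensions by the rungs $j=0,\dots,j_{\max}$, where $j_{\max}$ is the least $j\ge0$ with $b^{j+1}\le0$. To child $j$ attach the affine function
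$$u_k(x)=\sum_{l=1}^{j}(\alpha^{l-1}-\alpha^l)\bigl(e^{b^l}-S_k\bigr).$$
It vanishes when $j=0$.

Let $N'$ be the integer used at this extension. Then $b^1=t_{k-1}-20N'\tau_{k-1}$, and $b^l\le b^1-5(l-2)$ for $l\ge2$. Hence on $D$,
$$
u_k\le60N'\tau_{k-1}\,e^{t_{k-1}-20N'\tau_{k-1}}\le e^{t_{k-1}-10\tau_{k-1}}. \tag{6}
$$

A leaf is given by indices $(j_1,\dots,j_d)$, with rungs $(\alpha_k,\beta_k)$, heights $t_k$ and tolerances $\tau_k$. Associate with it
$$\ell=\alpha_0S_1+u_1+\dots+u_d.$$
The gradient of $\ell$ is $(\alpha_1,\dots,\alpha_d)$. For now, let $\mathcal F$ consist of these functions and all their images under permutations of the coordinates. Then $\psi$ is symmetric.

**Comparison with neighbouring leaves.** Fix a leaf and $x\in D$, and put $\Delta=\psi(x)-\ell(x)\ge0$. Along the branch the heights do not increase, and the tolerances grow at least tenfold. So (6) gives
$$\sum_{l>k}u_l\le2e^{t_k-10\tau_k}.$$

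Compare $\ell$ with the leaves $(j_1,\dots,j_{k-1},j_k\pm1,0,\dots,0)$. Consecutive values of $\alpha$ differ by at least $4$. With the breakpoints used at depth $k$, we obtain
$$
S_k\ge e^{b^{j_k+1}}-\tfrac12e^{t_k-10\tau_k}-\Delta/4, \tag{7}
$$
$$
S_k\le e^{b^{j_k}}+\tfrac12e^{t_k-10\tau_k}+\Delta/4\qquad\text{if }j_k\ge1. \tag{8}
$$
If $j_k=j_{\max}$, the leaf needed for (7) is absent, but (7) still holds because $S_k\ge1\ge e^{b^{j_k+1}}$.

We claim that for every $i$,
$$
\tfrac12e^{t_i-\tau_d}-\Delta\le x_i+1\le2e^{t_i+\tau_d}+\Delta. \tag{9}
$$

For the upper bound, let $k\le i$ be the largest index with $j_k\ge1$. Then $t_i=t_k$ and $x_i+1\le S_k$, so (8) and $b^{j_k}\le t_k+\tau_k$ give the bound. If there is no such $k$, then $t_i=t_0$ and $x_i+1\le L+d\le e^{t_i}$.

For the lower bound, let $k\ge i$ be the largest index with $j_{i+1}=\dots=j_k=0$. Then $\alpha_i=\alpha_k$ and $t_i=t_k$. If $k<d$, then $j_{k+1}\ge1$. By statement 4, both $t_{k+1}$ and the breakpoint in (8) at depth $k+1$ are then at most $t_k-20\tau_k$. Thus
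$$S_{k+1}\le2e^{t_k-20\tau_k}+\Delta/4,$$
which also holds if $k=d$. Subtracting this from (7), and using $b^{j_k+1}\ge t_k-\tau_k$, gives
$$x_k+1\ge\tfrac12e^{t_k-\tau_k}-\Delta.$$
This holds throughout $D$. Exchanging $x_i$ and $x_k$ preserves $D$, $\ell$ and $\psi$, so it also holds for $x_i$. This proves (9).

**Conclusion.** For the leaf put
$$p_i=\bar p_i+\alpha_i,\qquad q_i=\bar q_i+\beta_i,\qquad\tau=3\tau_d.$$
For a permuted leaf, permute the $\alpha_i,\beta_i,t_i$ accordingly. Finally, add $\bar p\cdot x$ to every member of $\mathcal F$. This makes the gradient equal to $p$ and leaves $\Delta$ unchanged.

Since $|\log\xi_i-t_i|\le\tau_d$, (9) implies (ii). The full pair of length $2d+1$ is $(3N,\tau_d)$-aligned, so $(p,q)$ is $(N,\tau)$-aligned. Also $N\le\tau\le6A^2$ and $\|q\|\le4A^2\le\tau^2$. Take $B=10A^2$. ∎

## 4. Tilted stationary distributions

**Proposition 6.** *For each weakly reversible network and each $K$ there is an integer $N\ge1$ with the following property. Take a normalized system and an $(N,\tau)$-aligned pair $(p,q)$ with $\tau\ge N$ and $\|q\|\le\tau^2$. Put $\xi_i=c_ie^{p_i+q_i}$, and let $P$ be the probability distribution proportional to $\pi(x)e^{p\cdot x}$. Suppose that for all $i$,*
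$$
\mathbb E_P\exp(X_i+1-e^\tau\xi_i)\le1,\qquad\mathbb E_P\exp(e^{-\tau}\xi_i-X_i-1)\le1. \tag{10}
$$
*Then $P$ gives mass at least $1/2$ to the minimizers of $p\cdot x$ on $\Gamma$.*

*Proof.* Suppose not, and choose a counterexample with $N=n$ for each $n$. The network and $K$ are fixed. All other data depend on $n$, which we suppress. Note that $\tau\to\infty$.

**Step 1: orders of magnitude.** For sequences $F\ge0$ and $G>0$, write:

- $F\lesssim G$ if $F\le e^{O(\tau)}G$;
- $F\asymp G$ if $F\lesssim G$ and $G\lesssim F$;
- $F\ll G$ if $\tau^{-1}\log(F/G)\to-\infty$.

A *port* is a pair $(z,y)$ with $z\in\mathbb N^d$ and $y$ a complex. It is located at the state $z+y$. Put $\varepsilon=e^{-\tau^3}$ and define
$$T(a)=P(X\ge a)+\varepsilon,\qquad M(a)=T(a)e^{q\cdot a},$$
$$\Psi(z,y)=T(z+y)e^{q\cdot y}=M(z+y)e^{-q\cdot z}.$$
Pass to a diagonal subsequence along which any two of the countably many sequences $T(a)e^{q\cdot v}$ and $e^{q\cdot v}$, for $a\in\mathbb N^d$ and $v\in\mathbb Z^d$, are related by $\ll$, $\asymp$ or $\gg$.

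Write $v\prec v'$ if $e^{q\cdot v}\ll e^{q\cdot v'}$. By alignment, this implies $p\cdot v\le p\cdot v'-1$ for large $n$. Let $H$ be the subgroup of those $v$ with $e^{q\cdot v}\asymp1$. For each $v\in H$, alignment gives $p\cdot v=0$ for large $n$. Since $H$ is finitely generated, $p$ is orthogonal to all of $H$ for large $n$.

The function $\Psi(z,y)$ is nonincreasing in $z$. Dickson's lemma therefore gives:

$(\ast)$ There is no infinite sequence of ports with $\Psi(z_1,y_1)\ll\Psi(z_2,y_2)\ll\cdots$.

**Step 2: $\Psi$ measures flux.** Since $X_i+1\ge1$, (10) forces $e^\tau\xi_i\ge1$. Markov's inequality then gives
$$
P(X_i+1\ge te^\tau\xi_i)\le e^{1-t}\qquad(t\ge1). \tag{11}
$$
The event $X_i+1<e^{-2\tau}\xi_i$ is empty unless $\xi_i>e^{2\tau}$. In that case (10) bounds its probability by $e^{1-e^\tau}$. So the event
$$\mathcal G=\{e^{-2\tau}\xi_i\le X_i+1\le e^{2\tau}\xi_i\text{ for all }i\}$$
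satisfies $P(\mathcal G^c)\le2de^{1-e^\tau}\le\varepsilon^2$ for large $n$.

For $r:y\to y'$ put $\rho_r=e^{-p\cdot y}\lambda_r$. By (5), $\rho_r(x)$ is within a factor $K$ of $e^{q\cdot y}(x)_y/\xi^y$. By (4), $\rho_r=e^{q\cdot y+O(\tau)}$ uniformly on $\mathcal G\cap\{X\ge y\}$. By (4) and (11), $\mathbb E_P\rho_r^2\lesssim e^{2q\cdot y}$. Cauchy–Schwarz then gives $\mathbb E_P[\rho_r;\mathcal G^c]\lesssim\varepsilon e^{q\cdot y}$.

Define $j_r(z)=P(z+y)\rho_r(z+y)$, with value zero if $z+y\notin\Gamma$, and put $F_r(z)=\sum_{z'\ge z}j_r(z')$. We have shown that
$$
F_r(z)\lesssim\Psi(z,y),\qquad\text{and}\qquad F_r(z)\asymp\Psi(z,y)\ \text{ if }T(z+y)\gg\varepsilon. \tag{12}
$$

**Step 3: an unbalanced port.** Let $\mathcal O$ be the set of $x\in\mathbb N^d$ from which some $x'\prec x$ can be reached. It is upward closed and does not depend on $n$. For each of its finitely many minimal elements $a$, fix a reachable state $a'\prec a$. For large $n$, all these pairs satisfy $p\cdot a'<p\cdot a$.

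From any $x\in\Gamma\cap\mathcal O$ we can therefore lower $p\cdot x$ within $\Gamma$, by moving to some $x-a+a'$. Since $\Gamma$ is finite, the minimum of $p\cdot x$ is attained in $\Gamma\setminus\mathcal O$. Any two states of $\Gamma\setminus\mathcal O$ communicate, so their difference lies in $H$. Hence every state of $\Gamma\setminus\mathcal O$ is a minimizer.

As we have counterexamples, $P(\mathcal O)>1/2$. Along a further subsequence, some fixed minimal element $a$ has $T(a)\asymp1$. Therefore
$$M(a')\le2e^{q\cdot a'}\ll e^{q\cdot a}\asymp M(a).$$

Call $(z,y)$ *unbalanced* if $M(z+y')\ll M(z+y)$ for some reaction $y\to y'$. On a path from $a$ to $a'$, take the first step that arrives at a state with $M\ll M(a)$. Its source port $(z,y)$ is unbalanced, and
$$\Psi(z,y)\gtrsim e^{q\cdot(a-z)}\ge e^{-O(\tau^2)}.$$

By $(\ast)$, there is an unbalanced port $(z^*,y^*)$ whose value $\Psi^*=\Psi(z^*,y^*)$ has maximal order among unbalanced ports. Let $r^*:y^*\to y^\circ$ be a reaction witnessing that it is unbalanced. Since $T(z^*+y^*)\ge e^{-O(\tau^2)}\gg\varepsilon$, (12) gives
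$$
F_{r^*}(z^*)\asymp\Psi^*. \tag{13}
$$

**Step 4: valleys.** Call a port *fast*, *critical* or *slow* according as $\Psi\gg\Psi^*$, $\Psi\asymp\Psi^*$ or $\Psi\ll\Psi^*$. This classification does not depend on $n$.

If $(z,y)$ is fast, then $M(z+y')\asymp M(z+y)$ for every $y'$ in the linkage class of $y$. Otherwise, weak reversibility gives a reaction leaving the set of complexes in that class at which $M(z+\cdot)$ has maximal order. Its source port would be both fast and unbalanced, contrary to the choice of $\Psi^*$. In particular, all these ports $(z,y')$ are fast.

So steps from fast ports can be undone by steps from fast ports. They partition $\mathbb N^d$ into communicating classes, which we call *valleys*. Any two states of a valley have values of $M$ of the same order.

If two critical ports $(z,y)$ and $(\tilde z,\tilde y)$ are located in one valley, it follows that $z-\tilde z\in H$. For large $n$ we may therefore define
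$$
g(x)=\begin{cases}e^{p\cdot z}&\text{if a critical port }(z,y)\text{ is located in the valley of }x,\\0&\text{if there is no such port.}\end{cases}
$$

**Step 5: slow ports.** We claim that for all large $n$,
$$
g(z+y)\le e^{p\cdot z-1}\qquad\text{for every slow port }(z,y). \tag{14}
$$
The point is that the threshold for $n$ is the same for all ports.

Only the set $\mathcal S$ of slow ports whose valley contains a critical port matters. For each complex $y$, consider the finitely many minimal $z_0$ with $(z_0,y)\in\mathcal S$. For each, fix a path of fast steps from $z_0+y$ to the location of a critical port. List the source ports of these steps, followed by that critical port, as $(z_1,y_1),\dots,(z_k,y_k)$.

All listed ports lie in the valley of $z_0+y$ and satisfy $\Psi(z_j,y_j)\gg\Psi(z_0,y)$. Hence $z_j\prec z_0$. There are finitely many lists, so for large $n$ we have $p\cdot z_j\le p\cdot z_0-1$ in all of them.

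Now take any $(z,y)\in\mathcal S$. Write $z=z_0+u$ with $z_0$ minimal and $u\ge0$, and translate the list of $(z_0,y)$ by $u$. The last translated port is not fast, by monotonicity of $\Psi$. Let $(\tilde z,\tilde y)$ be the first translated port that is not fast.

The preceding steps are fast, so $(\tilde z,\tilde y)$ lies in the valley of $z+y$. Moreover $\tilde z\pre[The reply was cut off at the length limit.]
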